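\documentclass[aps,prmaterials,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{An asymptotically exact unsupervised order parameter for mobility and the limits of coarse graining in interacting binary mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Autoencoder coordinates predict particle mobility in glass forming mixtures best after they are averaged over a length tuned against the dynamics. How large the resulting correlation can be, and what the length measures, are open questions. We answer both for a class of three dimensional interacting lattice mixtures with activated dynamics, at any composition and at any interaction strength allowed by a stability condition. We prove that the isoconfigurational mobility equals an explicit static order parameter up to a remainder that is bounded at all times, while its fluctuations grow as $t^{1/4}$. The order parameter is the mean field potential of density functional theory, resolved into diffusive modes and averaged with the kernel $\erfc(r/\ell)/r$. It needs no trajectories and no fitted length, and its correlation with mobility is $1-O(t^{-1/2})$. In contrast, the recently used autoencoder protocol has a limiting correlation of at most $0.77$, whatever local descriptor is learned. We obtain its full dependence on the coarse graining length. The optimal length is a diffusion length, which can diverge with the relaxation time while the static correlations stay fixed. The extension to the Kob Andersen liquid is given as a prediction and is not proved.
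\end{abstract}

\maketitle

\section{Introduction}

Particles in a supercooled liquid move at very different rates, and part of this variation is fixed by the initial configuration. The isoconfigurational ensemble isolates that part \cite{WC}. A long standing aim is to find a function of the configuration that reproduces it, and the Kob Andersen (KA) mixture \cite{KA} is the usual test system.

Supervised models fit such a function to simulated mobilities and reach high accuracy \cite{Bapst,Jung,Roadmap}. They do not tell us whether the same information could have been found without the dynamics.

Unsupervised models address this question. Boattini \textit{et al.} compressed bond orientational descriptors with an autoencoder \cite{Boattini}, and Coslovich \textit{et al.} compared this with linear reductions \cite{Coslovich}. Qiu \textit{et al.} trained on pairs of configurations separated by a short lag \cite{Qiu}. Liu \textit{et al.} extracted a structural field from a network that classifies liquid and glass snapshots \cite{Liu}, and Wu \textit{et al.} used a weighted pair entropy \cite{Wu}.

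Our starting point is the study of Kumawat \textit{et al.} \cite{Kumawat}. They trained an autoencoder on averaged SOAP (smooth overlap of atomic positions) descriptors of KA mixtures at many temperatures and compositions. Its first latent coordinate $\lambda_1$ separates liquid states, correlates with mobility, and closely follows the mean field caging potential \cite{Sharma}. The correlation improves on coarse graining \cite{TT} and peaks at a length $L_{\max}$ that grows with time and on cooling. This length is found by maximising the correlation, so it requires the dynamics. These results are numerical, and they do not show how far the protocol is from the best possible one.

In this work we solve the prediction problem in a family of interacting binary mixtures. We construct an order parameter from static averages whose correlation with mobility tends to one. We also compute the limiting correlation of every coarse grained local descriptor, and find that the protocol of Ref.~\cite{Kumawat} cannot exceed $0.77$. The comparison is made within the model and at long times. We report no simulations and claim no new benchmark value for the KA liquid at its relaxation time.

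Section~\ref{sec:model} introduces the model. Sections~\ref{sec:dyn} and \ref{sec:str} define the dynamical and structural quantities. Section~\ref{sec:res} states the results, Section~\ref{sec:comp} relates them to earlier work and to the KA liquid, and Section~\ref{sec:conc} concludes. Complete proofs are in the Supplementary Information (SI).

\section{Model and dynamics}
\label{sec:model}

\subsection{Interacting binary mixture}

Space is divided into cells $x\in\mathbb Z^3$. A cell with content $n=(n_A,n_B)$ has energy $U(n)$ in units of $k_BT$. We write $1_m$ for one particle of species $m$ and normalise $U(0)=U(1_m)=0$. In equilibrium the cells are independent, with law
\begin{equation}
p(n)\propto\frac{z_A^{n_A}z_B^{n_B}}{n_A!\,n_B!}\,e^{-U(n)} .
\end{equation}
The fugacities $z_A,z_B>0$ are arbitrary. The mean content is $\bm\rho=(\rho_A,\rho_B)$ and its covariance matrix is $\mathbf S$.

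Every particle moves by activated jumps. A particle of species $m$ whose companions in the cell are $n$ jumps to each of the six adjacent cells at rate $\nu_mr_m(n)$, where $\nu_m$ is an attempt frequency and
\begin{equation}
r_m(n)=e^{U(n+1_m)-U(n)} .
\end{equation}
This is a two species zero range process with detailed balance. We tag one particle, which interacts as species A and has attempt frequency $\nu_0\in(0,\nu_A]$. For $\nu_0=\nu_A$ it is an ordinary A particle, and for small $\nu_0$ it is a slow probe.

\subsection{Conditions on the interaction}

For particles $i\ne j$ of species $m,m'$ in a cell of content $n$, their mutual energy is
\begin{align}
u_{ij}={}&U(n)-U(n-1_m)-U(n-1_{m'})\nonumber\\
&+U(n-1_m-1_{m'}).
\end{align}
We assume the following.

(i) The factors $r_m$ lie between positive constants $r_-$ and $r_+$, and $n_mr_m(n-1_m)$ changes by a bounded amount when a particle is added.

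(ii) For every cell content, the matrix with entries $W_{ii}=1$ and $W_{ij}=1-e^{-u_{ij}}$ is positive semidefinite.

Condition (ii) is a local stability condition. It holds for weak interactions of either sign, namely when $\sum_{j\ne i}|W_{ij}|\le1$. Both conditions also hold at \emph{every} temperature for
\begin{equation}
U=\varphi(n_A+n_B)+\varphi_A(n_A)+\varphi_B(n_B),
\end{equation}
where the three functions are convex and linear beyond some occupancy. To check (ii), let $a,a_A,a_B\ge0$ be their second differences. Then $W$ is the sum of a positive diagonal matrix, the constant matrix $1-e^{-a}$, and a constant block $e^{-a}(1-e^{-a_m})$ for each species. This family includes saturating pair energies with $u_{AA},u_{BB}\ge u_{AB}\ge0$, which favour unlike neighbours as the KA mixture does.

\section{Dynamical representations}
\label{sec:dyn}

We work in the frame of the tagged particle. Let $\eta(x)$ be the content of cell $x$, not counting that particle. In equilibrium the cells $x\neq0$ have law $p$, and the cell $x=0$ has law $(z_A/\rho_A)\,p/r_A$. Averages in this state are written $\av{\cdot}$, and $\|f\|=\av{f^2}^{1/2}$. Averages in the bulk, where every cell has law $p$, are written $\av{\cdot}_0$.

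The mobility is the isoconfigurational mean square displacement
\begin{equation}
\mu_t(\eta)=\mathbb E_\eta|\mathbf r(t)-\mathbf r(0)|^2 .
\end{equation}
Its mean is $6D_st$, with $D_s=\nu_0z_A/\rho_A$ (SI Sec.~S1). The relaxation time $\tau_\alpha$ is the time at which the probability of finding the particle in its initial cell first falls to $1/e$. The Pearson and Spearman correlations under $\av{\cdot}$ are denoted by $C_P$ and $C_R$.

\section{Structural representations}
\label{sec:str}

\subsection{Diffusive modes and the static order parameter}

Define two modes $\alpha=1,2$ by
\begin{equation}
\operatorname{diag}(\nu_mz_m)\,\mathbf v_\alpha=D^c_\alpha\,\mathbf S\mathbf v_\alpha,\qquad
\mathbf v_\alpha\cdot\mathbf S\mathbf v_\beta=\delta_{\alpha\beta},
\label{eq:modes}
\end{equation}
and set
\begin{align}
\xi_\alpha(x)&=\mathbf v_\alpha\cdot[\eta(x)-\bm\rho],& h_\alpha&=\av{\xi_\alpha(0)},\nonumber\\
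D_\alpha&=D_\alpha^c+D_s,& \ell_\alpha&=\sqrt{4D_\alpha t}.
\end{align}
Thus $h_\alpha$ is the mean excess of mode $\alpha$ in the tagged cell. We assume $(h_1,h_2)\ne0$, which excludes only the case where A particles see the bulk densities on average. Our order parameter is
\begin{equation}
\Omega_t=\sum_\alpha\frac{h_\alpha}{D_\alpha}\sum_{x\ne0}\frac{\erfc(|x|/\ell_\alpha)}{|x|}\,\xi_\alpha(x).
\label{eq:Omega}
\end{equation}
Apart from the bare attempt frequencies, every ingredient is an average over snapshots. This includes $z_m=p(1_m)/p(0)$, so the energy $U$ need not be known.

The combination of densities in Eq.~\eqref{eq:Omega} is a familiar one. The direct correlation matrix is $\mathbf c=\operatorname{diag}(1/\rho_m)-\mathbf S^{-1}$. Using $\av{\eta_m(0)}-\rho_m=S_{Am}/\rho_A-\delta_{Am}$ and $\mathbf S^{-1}=\sum_\alpha\mathbf v_\alpha\mathbf v_\alpha^{\mathsf T}$, we find
\begin{equation}
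\sum_\alpha h_\alpha\xi_\alpha(x)=\sum_mc_{Am}[\eta_m(x)-\rho_m].
\label{eq:RY}
\end{equation}
Up to its sign, this is the Ramakrishnan-Yussouff mean field potential \cite{RY}, on which the caging potential is based \cite{Sharma}.

\subsection{Local descriptors and coarse graining}

A local descriptor $X_j$ is any bounded function of the species of particle $j$ and of the cell contents within a fixed distance of it. The clipped output of any autoencoder with locally averaged inputs is an example. Its coarse grained value at the tagged particle is
\begin{equation}
\overline X(L)=\frac{\sum_jw(r_j/L)X_j}{\sum_jw(r_j/L)} ,
\end{equation}
where $r_j$ is the distance to the tagged particle, which is included in the sums. The kernel $w\ge0$ is piecewise continuous, bounded by a decaying exponential, and tends to $w(0)=1$ at the origin. Reference~\cite{Kumawat} uses $w(u)=e^{-u}$ for $u\le1$ and $w=0$ otherwise. We call this the truncated kernel.

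Let $\bar x$ be the bulk mean of $X$ per particle, and let $Y(x)$ be the sum of $X_j-\bar x$ over cell $x$. Define
\begin{align}
\sigma_X^2&=\sum_x\av{Y(0)Y(x)}_0,\nonumber\\
\zeta_\alpha&=\sigma_X^{-1}\sum_x\av{Y(0)\xi_\alpha(x)}_0 ,
\end{align}
and assume $\sigma_X>0$. Bessel's inequality, applied to sums over a large box, gives
\begin{equation}
\varepsilon_X\equiv\zeta_1^2+\zeta_2^2\le1 .
\end{equation}
This number measures how well $X$ resolves state points. A change $d\bm\rho$ shifts the mean of $Y$ by $\sigma_X\sum_\alpha\zeta_\alpha\mathbf v_\alpha\cdot d\bm\rho$. Hence $\varepsilon_X$ is the squared signal to noise ratio for detecting the change from the average of $X$, relative to counting the particles, in the most favourable direction $d\bm\rho$.

\section{Results}
\label{sec:res}

Constants $C$ may depend on $U$, $z_m$ and $\nu_m$. They do not depend on $t$ or $\nu_0$, and all error terms are uniform in $\nu_0$.

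\subsection{Structure dynamics correlation}

\begin{theorem}
\label{th:main}
Under conditions (i) and (ii), for all $t\ge0$,
\begin{equation}
\Big\|\mu_t-6D_st+\frac{3D_s}{2\pi}\,\Omega_t\Big\|\le CD_s .
\label{eq:main}
\end{equation}
Moreover,
\begin{equation}
\|\Omega_t\|^2=4\pi c_0\sum_\alpha\frac{h_\alpha^2\ell_\alpha}{D_\alpha^2}+O(1),\quad
c_0=\frac{2-\sqrt2}{\sqrt\pi}.
\label{eq:var}
\end{equation}
Consequently $|C_P(\Omega_t,\mu_t)|\ge1-Ct^{-1/2}$ for $t\ge1$, and $|C_R(\Omega_t,\mu_t)|\to1$ as $t\to\infty$.
\end{theorem}

The jump rates are nonlinear functions of the local structure, and each jump changes the rates of other particles. The theorem shows that all such effects add only a bounded term to the mobility. The part that grows is the memory of the conserved densities. An excess of particles at distance $r$ from the tagged particle later spends a time proportional to $\erfc(r/\ell_\alpha)/r$ in its cell. The square of this kernel gives equal weight to all shells with $r\ll\ell_\alpha$, so the many distant shells outweigh the few near ones.

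\subsection{Dependence on the coarse graining length}

Define the mode weights and the kernel overlap
\begin{align}
\gamma_\alpha&=\frac{h_\alpha D_\alpha^{-3/4}}{\big(\sum_\beta h_\beta^2D_\beta^{-3/2}\big)^{1/2}},\\
\kappa_w(s)&=\frac{\sqrt s\int_0^\infty u\,w(u)\erfc(su)\,du}{\big(c_0\int_0^\infty u^2w(u)^2du\big)^{1/2}} .
\label{eq:kappa}
\end{align}

\begin{theorem}
\label{th:cg}
Let $t\to\infty$ and $L\to\infty$ at any relative rate. For every local descriptor,
\begin{equation}
C_P(\overline X(L),\mu_t)=-\sum_\alpha\zeta_\alpha\gamma_\alpha\,\kappa_w(L/\ell_\alpha)+o(1),
\label{eq:law}
\end{equation}
and $C_R=(6/\pi)\arcsin(C_P/2)+o(1)$. In particular,
\begin{equation}
|C_P|\le\sqrt{\varepsilon_X}\,\max_s\kappa_w(s)+o(1).
\label{eq:ceiling}
\end{equation}
For the truncated kernel, $\kappa_w$ has a single maximum, of height $0.770$, at $s=0.551$.
\end{theorem}

Equation~\eqref{eq:ceiling} separates two losses. The factor $\sqrt{\varepsilon_X}$ belongs to the descriptor, and better training can at most raise it to one. The second factor belongs to the kernel and is unaffected by training. Table~\ref{tab} lists the resulting limits. Removing the cutoff at $r=L$ already raises the ceiling from $0.77$ to $0.94$.

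\begin{table}[b]
\caption{Long time limits of the absolute correlation with mobility. The second and third rows are upper bounds over all local descriptors and coarse graining lengths.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Order parameter & Pearson & Spearman\\
\hline
Local descriptor, fixed range & $0$ & $0$\\
Truncated kernel \cite{Kumawat} & $0.770$ & $0.755$\\
Full exponential kernel & $0.94$ & $0.93$\\
$\Omega_t$, Eq.~\eqref{eq:Omega} & $1$ & $1$
\end{tabular}
\end{ruledtabular}
\end{table}

The overlap $\kappa_w$ grows as $s^{1/2}$ for small $s$ and decays as $s^{-3/2}$ for large $s$. Unless the sum in Eq.~\eqref{eq:law} vanishes identically, the correlation therefore peaks at a length of order $\sqrt t$. If a single mode contributes and the kernel is the truncated one,
\begin{equation}
L_{\max}\simeq0.551\,\ell_\alpha=1.10\sqrt{D_\alpha t}.
\label{eq:Lmax}
\end{equation}

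\subsection{Predictors of finite range}

The next result applies to any architecture, including supervised graph networks.

\begin{theorem}
\label{th:range}
Let $F$ range over all square integrable, nonconstant functions of the cells with $|x|\le R$. Uniformly in $R$,
\begin{align}
\sup_F|C_P(F,\mu_t)|={}&\Big[\sum_\alpha\frac{\gamma_\alpha^2}{c_0}\int_0^{R/\ell_\alpha}\!\erfc^2u\,du\Big]^{1/2}\nonumber\\
&+O(t^{-1/4}).
\end{align}
For $R\ge1$, the value is attained, to this accuracy, by restricting Eq.~\eqref{eq:Omega} to $|x|\le R$.
\end{theorem}

Thus a model of fixed range loses its correlation at least as fast as $t^{-1/4}$, although the mobility remains fully determined by the structure. At any given range, no trained model can outperform the restricted $\Omega_t$ in the limit.

\subsection{Growth of the optimal length with the relaxation time}

The probability that the tagged particle has not jumped by time $t$ is at least $e^{-6\nu_0r_+t}$, so $\tau_\alpha\ge1/(6\nu_0r_+)$. Suppose its activation barrier is raised relative to $k_BT$, so that $\nu_0\to0$ with the other parameters fixed. Since the errors are uniform in $\nu_0$, all three theorems then apply at $t=\tau_\alpha$. We obtain
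\begin{equation}
|C_P(\Omega_{\tau_\alpha},\mu_{\tau_\alpha})|\ge1-C\tau_\alpha^{-1/2},\qquad L_{\max}\propto\tau_\alpha^{1/2}.
\end{equation}
Along this path the equilibrium state does not change, and distinct cells are independent. A growing $L_{\max}$, even with a nearly perfect structure dynamics correlation, therefore does not by itself imply a growing static length.

\section{Comparison with existing models}
\label{sec:comp}

We first compare with Ref.~\cite{Kumawat}. The decay of the bare correlation at long times, the peak at finite $L$, and the growth of $L_{\max}$ with time all follow here from Theorems~\ref{th:cg} and \ref{th:range}. That study also found that $\lambda_1$ both separates liquid states and predicts mobility, whereas the bond orientational parameter $Q_6$ does neither. In our model the two abilities are linked by Eq.~\eqref{eq:ceiling}: a descriptor whose mean is insensitive to density and composition has no long time correlation with mobility. Equation~\eqref{eq:RY} likewise suggests why a good learned coordinate resembles the caging potential.

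Several ideas that we use have precedents. Berthier and Jack showed that predictability improves on large length scales \cite{BJ}. Berthier \textit{et al.} related dynamic fluctuations to the response of the dynamics to conserved quantities \cite{Science}, and Toninelli \textit{et al.} computed four point functions for independent diffusing defects \cite{Toninelli}. Lasting memory of the initial density is known for tracers and local times in one dimension \cite{Banerjee,Burenev}.

On the mathematical side, replacing a local function by its projection on the densities is the Boltzmann-Gibbs principle \cite{BR,GJ}. The $t^{-3/2}$ relaxation of local functions in the laboratory frame is known for zero range and exclusion processes \cite{JLQY,GY}. Our Lemma~\ref{lem:B} adapts the Bochner identity that Boudou \textit{et al.} used to bound spectral gaps \cite{BCDP}. We keep the second derivative term that is discarded in gap estimates, and include the tagged particle. This is what gives a remainder bounded uniformly in time. We have not found Theorems~\ref{th:main}--\ref{th:range} in the literature.

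Our model has no vibrational plateau, no crystallisation and no inertia, so the theorems do not cover the KA liquid. The following argument for that liquid is \emph{heuristic}. Suppose that for $t\gg\tau_\alpha$ the only slow field is the composition fluctuation $\delta\chi$, which diffuses with coefficient $D^c$. Suppose also that the tagged particle has diffusivity $D_s+D_s'\delta\chi$ and drift velocity $b\nabla\delta\chi$. To first order in $\delta\chi$, with $D=D^c+D_s$,
\begin{equation}
\delta\mu_t=\int_0^t\!ds\,\big(6D_s'+4bD_s\,s\nabla^2\big)e^{Ds\nabla^2}\delta\chi\,\Big|_{\mathbf r=0}.
\end{equation}
For $b=0$ this gives the kernel of Eq.~\eqref{eq:Omega}. A drift adds a Gaussian term, which changes the numerical ceilings but not the scaling. Once $\sqrt{Dt}$ exceeds the size of a periodic box, the Gaussian term decays and the kernel becomes the periodic Coulomb potential. We therefore predict that the very long time mobility follows the electrostatic potential obtained by giving A and B particles opposite, neutralising charges. A test would need many trajectories per configuration, since the relative spread of the mobility falls as $t^{-3/4}$.

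\section{Conclusions}
\label{sec:conc}

For a class of interacting binary mixtures we have found the static order parameter that determines the long time mobility of a single particle. It is built from snapshot averages, has no fitted length, and its correlation with mobility tends to one. In the same systems, the autoencoder protocol of Ref.~\cite{Kumawat} is limited to $0.77$ by its coarse graining kernel, however well the network is trained.

The analysis also identifies what the network and the kernel each contribute. The descriptor matters through its sensitivity to the conserved densities, and the kernel through its overlap with their diffusion profile. Whether a singular, untruncated kernel also improves predictions for the KA liquid near $\tau_\alpha$ remains to be tested.

\section*{SUPPLEMENTARY INFORMATION}

\subsection*{S1. Generator and equilibrium identities}

Write $y=(x,m)$ for a cell and a species, with $\nu_y=\nu_m$ and $z_y=z_m$. Let
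\begin{equation}
\partial_yf(\eta)=f(\eta+1_y)-f(\eta).
\end{equation}
Let $c_y(\eta)$ be $\eta_m(x)$ times the factor $r_m$ of one such particle, counting the tagged particle as a companion when $x=0$. Let $g=\nu_0r_A(\eta(0))$ be the jump rate of the tagged particle in each direction. The form of the equilibrium law gives
\begin{equation}
\av{c_y\,F(\eta-1_y)}=z_y\av F,\qquad \av{gF}=D_s\av F_0 .
\label{eq:GNZ}
\end{equation}
In particular $\av g=D_s$, $\av{c_y}=z_y$ and $\Cov(c_y,\eta_{y'})=z_y\delta_{yy'}$.

The generator is
\begin{equation}
\cL f=\sum_ia_i,\qquad a_i=\nu_ir_i\Delta_if ,
\end{equation}
where the sum runs over all particles and $\Delta_i$ is the lattice Laplacian in the position of particle $i$. For the tagged particle, $\Delta_0f=\sum_e(f\circ\tau_e-f)$, where $e$ runs over the six unit vectors and $(\tau_e\eta)(x)=\eta(x+e)$. By Eq.~\eqref{eq:GNZ} the process is reversible, so $P_t=e^{t\cL}$ is a positive self adjoint contraction.

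Let $\mathcal C$ be the class of bounded functions that are limits of their values on truncated configurations and satisfy $\sup_\eta|\partial_yf|\le C_fe^{-|x|}$. It is dense in $L^2$ and contained in the domain of $\cL$. It is also preserved by $P_t$. To see this, couple the evolutions from $\eta$ and $\eta+1_y$ so that they jump together whenever possible. By (i), their discrepancies are dominated by a nearest neighbour branching random walk with bounded rates. The tagged particles move together, at bounded rate, until a discrepancy enters their cell. Hence $\sup|\partial_yP_tf|\le C_{f,t}e^{-|x|}$, locally uniformly in $t$. The same coupling constructs the infinite system in the standard way \cite{Andjel}.

The jumps of the tagged particle are symmetric, so its position is a martingale. With $\bar g=g-D_s$,
\begin{equation}
\mu_t=6D_st+6u_t,\qquad u_t=\int_0^tP_s\bar g\,ds .
\label{eq:u}
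\end{equation}

\subsection*{S2. Two lemmas}

Let $\nabla$ and $\nabla'$ denote forward lattice gradients in $x$ and $x'$.

\begin{lemma}
\label{lem:B}
For $\psi\in\mathcal C$,
\begin{equation}
\sum_{y,y'}\|\nabla\nabla'\partial_y\partial_{y'}\psi\|^2\le C\|\cL\psi\|^2 .
\end{equation}
\end{lemma}

\textit{Proof.} Put $u_{ij}=0$ for particles in different cells. Then
\begin{equation}
(\cL\psi)^2=\sum_{i,j}W_{ij}a_ia_j+\sum_{i\ne j}e^{-u_{ij}}a_ia_j .
\end{equation}
The first sum is nonnegative by (ii). We average the second, treating untagged pairs and tagged pairs in turn. All sums converge absolutely because $\psi\in\mathcal C$.

For two untagged particles, $e^{-u_{ij}}r_i$ is the factor that $i$ would have if $j$ were absent. We can therefore apply the first identity of Eq.~\eqref{eq:GNZ} to $j$ and then to $i$. These pairs contribute
\begin{equation}
\sum_{y,y'}\nu_yz_y\nu_{y'}z_{y'}\av{\Delta_x\Psi\;\Delta_{x'}\Psi},
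\end{equation}
where $\Psi=\psi(\eta+1_y+1_{y'})=\partial_y\partial_{y'}\psi+\partial_y\psi+\partial_{y'}\psi+\psi$. The Laplacian of a summable function sums to zero, so only the first term of $\Psi$ survives the sums over $x$ and $x'$. Summation by parts in both variables then gives
\begin{equation}
\sum_{y,y'}\nu_yz_y\nu_{y'}z_{y'}\|\nabla\nabla'\partial_y\partial_{y'}\psi\|^2 .
\end{equation}

For pairs containing the tagged particle, the two identities of Eq.~\eqref{eq:GNZ} give
\begin{equation}
2D_s\sum_y\nu_yz_y\av{(\Delta_0\psi)(\eta+1_y)\;\Delta_x\partial_y\psi}_0 .
\label{eq:cross}
\end{equation}
Since $\sum_x\Delta_x\partial_y\psi=0$, the first factor may be replaced by $\partial_y\Delta_0\psi$. This equals $\sum_e(T_e-1)\partial_y\psi$, where $T_eF(\eta,x)=F(\tau_e\eta,x-e)$. The operators $T_e$ are unitary for $\sum_x\av{\cdot}_0$, satisfy $T_{-e}=T_e^{-1}$, and commute with $\Delta_x$. Thus $\sum_e(T_e-1)$ and $\Delta_x$ are commuting nonpositive operators, and Eq.~\eqref{eq:cross} is nonnegative. This proves the lemma. $\square$

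We call a function \emph{of second order at $x$} if it is a sum of the following two kinds of terms, one of each at most:

(a) a function of $\eta(x)$ that is orthogonal to $1$, $\eta_A(x)$ and $\eta_B(x)$;

(b) for $x\ne0$, a mean zero function of $\eta(0)$ times a mean zero function of $\eta(x)$.

\begin{lemma}
\label{lem:BG}
Let $f_x$ be of second order at $x$, with each term of norm at most one. For every summable sequence $b$ and every $t\ge0$,
\begin{equation}
\Big\|\int_0^tP_s\sum_xb(x)f_x\,ds\Big\|\le C\|b\|_{\ell^{6/5}} .
\end{equation}
\end{lemma}

\textit{Proof.} Each of the two cell laws satisfies the Poincar\'e inequality
\begin{equation}
\Var F\le C\sum_m\av{(\partial_mF)^2}.
\label{eq:P}
\end{equation}
Indeed, (i) and Eq.~\eqref{eq:GNZ} give
\begin{align}
\av{(n_A+n_B)F^2}&\le r_-^{-1}\sum_mz_m\av{F(n+1_m)^2}\nonumber\\
&\le C\Big(\av{F^2}+\sum_m\av{(\partial_mF)^2}\Big).
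\end{align}
A sequence with mean zero, variance one and vanishing differences would therefore have a subsequence converging in $L^2$. Its limit would be a constant with variance one, which is impossible. This proves Eq.~\eqref{eq:P}.

Apply Eq.~\eqref{eq:P} to $F-\sum_m\av{\partial_mF}n_m$ and then to each $\partial_mF$. It follows that the distance from $F$ to the affine functions is at most $C\sum_{m,m'}\|\partial_m\partial_{m'}F\|$. We use this in cell $x$, with the other cells held fixed, for terms of kind (a). For terms of kind (b) we apply Eq.~\eqref{eq:P} once in cell $x$ and once in cell $0$. In both cases, for $\psi\in\mathcal C$,
\begin{equation}
|\av{f_x\psi}|\le C\sum_{m,m'}\sup_{x'}\|\partial_y\partial_{y'}\psi\| .
\label{eq:two}
\end{equation}

We now use the Sobolev inequality $\|F\|_{\ell^6}\le C\|\nabla F\|_{\ell^2}$ for square summable functions on $\mathbb Z^3$. It holds for functions with values in a Hilbert space, by applying the scalar inequality to their norm. In the variable $x'$, it bounds the right side of Eq.~\eqref{eq:two} by $CH(x)$, where
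\begin{equation}
H(x)^2=\sum_{m,y'}\|\nabla'\partial_y\partial_{y'}\psi\|^2 .
\end{equation}
In the variable $x$, together with Lemma~\ref{lem:B}, it gives $\|H\|_{\ell^6}\le C\|\cL\psi\|$. By H\"older's inequality,
\begin{equation}
\Big|\sum_xb(x)\av{f_x\psi}\Big|\le C\|b\|_{\ell^{6/5}}\|\cL\psi\| .
\end{equation}
Finally take $\psi=\int_0^tP_s\phi\,ds$ with $\phi\in\mathcal C$. Then $\|\cL\psi\|=\|P_t\phi-\phi\|\le\|\phi\|$. The lemma follows from the self adjointness of $P_s$ and the density of $\mathcal C$. $\square$

\subsection*{S3. Proof of Theorem~\ref{th:main}}

Let $q_t(x)$ be the kernel of $e^{t\Delta}$ on $\mathbb Z^3$, and let $k_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$. We use the standard random walk estimates
\begin{gather}
q_t(0)\le C(1+t)^{-3/2},\quad\|\Delta q_t\|_{\ell^{6/5}}\le C(1+t)^{-5/4},\nonumber\\
\|q_t-k_t\|_{\ell^2}\le Ct^{-7/4}\quad(t\ge1).
\label{eq:heat}
\end{gather}
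Set $G_\alpha(x,t)=\int_0^tq_{D_\alpha s}(x)\,ds$, so that $D_\alpha\Delta G_\alpha=q_{D_\alpha t}-\delta_0$. Define
\begin{equation}
\Phi_t=\sum_\alpha A_\alpha\sum_xG_\alpha(x,t)\,\xi_\alpha(x),
\end{equation}
where, by Eq.~\eqref{eq:GNZ}, $A_\alpha=\Cov(g,\xi_\alpha(0))=-D_sh_\alpha$.

For a rapidly decaying function $G$, the generator gives
\begin{gather}
\cL\sum_xG(x)\xi_\alpha(x)=\sum_x\Delta G(x)\,J_\alpha(x),\\
J_\alpha(x)=\sum_mv_{\alpha m}\nu_m(c_{(x,m)}-z_m)+g\,\xi_\alpha(x).
\end{gather}
The constants $z_m$ could be subtracted because $\sum_x\Delta G=0$. Since $\dot u_t=\cL u_t+\bar g$ and $u_0=\Phi_0=0$, Duhamel's formula gives
\begin{equation}
u_t-\Phi_t=\int_0^tP_{t-s}\,E_s\,ds,\qquad E_s=\bar g+\cL\Phi_s-\dot\Phi_s .
\label{eq:Duh}
\end{equation}
Substituting the equation for $G_\alpha$, we obtain
\begin{equation}
E_s=f_*+\sum_\alpha\frac{A_\alpha}{D_\alpha}\sum_xq_{D_\alpha s}(x)\,R_\alpha(x),
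\end{equation}
with
\begin{equation}
f_*=\bar g-\sum_\alpha\frac{A_\alpha}{D_\alpha}J_\alpha(0),\qquad R_\alpha=J_\alpha-D_\alpha\xi_\alpha .
\end{equation}
We bound three contributions to Eq.~\eqref{eq:Duh}, noting that $|A_\alpha|\le CD_s$.

\textit{The term $f_*$.} It depends only on $\eta(0)$. Equations~\eqref{eq:GNZ} and \eqref{eq:modes} give $\av{J_\alpha(0)}=0$ and
\begin{align}
\av{J_\alpha(0)\xi_\beta(0)}&=\sum_mv_{\alpha m}\nu_mz_mv_{\beta m}+D_s\av{\xi_\alpha\xi_\beta}_0\nonumber\\
&=D_\alpha\delta_{\alpha\beta}.
\end{align}
Hence $f_*$ is orthogonal to $1$ and to both $\xi_\beta(0)$, so it is of kind (a). Its norm is at most $CD_s$. By Lemma~\ref{lem:BG} its contribution is at most $CD_s$.

\textit{The term $x=0$.} The norm of $R_\alpha(0)$ is bounded and $q_s(0)$ is integrable in $s$. Since $P_t$ is a contraction, the contribution is at most $CD_s$.

\textit{The terms $x\ne0$.} Here
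\begin{align}
R_\alpha(x)={}&\Big[\sum_mv_{\alpha m}\nu_m(c_{(x,m)}-z_m)-D^c_\alpha\xi_\alpha(x)\Big]\nonumber\\
&+\bar g\,\xi_\alpha(x).
\end{align}
The bracket is of kind (a), by Eqs.~\eqref{eq:GNZ} and \eqref{eq:modes}, and the last term is of kind (b). For $x\neq0$ we have $q_{D_\alpha s}(x)=D_\alpha\int_0^s\Delta q_{D_\alpha\sigma}(x)\,d\sigma$. The contribution of mode $\alpha$ is therefore
\begin{equation}
A_\alpha\int_0^t\!d\sigma\int_0^{t-\sigma}\!\!dr\,P_r\sum_{x\ne0}\Delta q_{D_\alpha\sigma}(x)R_\alpha(x).
\end{equation}
By Lemma~\ref{lem:BG} and Eq.~\eqref{eq:heat}, its norm is at most $CD_s\int_0^\infty(1+\sigma)^{-5/4}d\sigma$.

We conclude that $\|u_t-\Phi_t\|\le CD_s$ for all $t$. It remains to pass to the continuum kernel. We have
\begin{equation}
\int_0^tk_{D_\alpha s}(x)\,ds=\frac{\erfc(|x|/\ell_\alpha)}{4\pi D_\alpha|x|}.
\end{equation}
By Eq.~\eqref{eq:heat}, this differs from $G_\alpha$ by a bounded amount in $\ell^2(\mathbb Z^3\setminus\{0\})$, and $G_\alpha(0,t)$ is bounded. The variables $\xi_\alpha(x)$ with $x\ne0$ are orthonormal. Thus $\|\Phi_t+D_s\Omega_t/4\pi\|\le CD_s$, and Eq.~\eqref{eq:u} gives Eq.~\eqref{eq:main}.

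Orthonormality also gives Eq.~\eqref{eq:var}, on comparing the lattice sum with its integral and using $\int_0^\infty\erfc^2u\,du=c_0$. So $\|\Omega_t\|^2$ is of order $\sqrt t$. Adding a bounded vector to $\Omega_t$ changes its direction in $L^2$ by an angle $O(t^{-1/4})$, whose cosine is $1-O(t^{-1/2})$. This is the Pearson bound.

Finally, $\Omega_t$ is a sum of independent terms, each negligible compared with $\|\Omega_t\|$, so it is asymptotically Gaussian. Spearman's coefficient is continuous under convergence in law when the limiting marginals are continuous. This gives $|C_R|\to1$. $\square$

\subsection*{S4. Proofs of Theorems~\ref{th:cg} and \ref{th:range}}

By Theorem~\ref{th:main}, replacing $\mu_t$ by $-\Omega_t$ changes any Pearson correlation by $O(t^{-1/4})$. We make this replacement throughout.

\textit{Theorem~\ref{th:range}.} Let $\Omega^R_t$ be the part of $\Omega_t$ with $|x|\le R$. The cells are independent, so $\Cov(F,\Omega_t)=\Cov(F,\Omega_t^R)$. The largest correlation is therefore $\|\Omega_t^R\|/\|\Omega_t\|$, attained at $F=\Omega^R_t$. Evaluating both norms as in Eq.~\eqref{eq:var} gives the result. $\square$

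\textit{Theorem~\ref{th:cg}.} Write $w_L(x)=w(|x|/L)$. Then $\overline X(L)-\bar x$ is the ratio of $Z_L=\sum_xw_L(x)Y(x)$ to the weighted number of particles. The denominator is a sum of independent nonnegative terms. Its relative fluctuation is $O(L^{-3/2})$, and it falls below half its mean with probability at most $e^{-cL^3}$ for some $c>0$. The ratio is bounded. Replacing the denominator by its mean therefore causes an $L^2$ error $o(L^{-3/2})$.

Resampling the cell $x=0$ from the bulk law and removing the tagged particle changes $Z_L$ by a bounded amount in $L^2$, and leaves $\Omega_t$ unchanged. We may thus compute in the bulk. There $Y$ is stationary and has finite range of dependence. A fixed lattice shift changes $w_L$ by $o(\|w_L\|_{\ell^2})$ in $\ell^2$. Hence
\begin{align}
\av{Z_L^2}_0&=(\sigma_X^2+o(1))\|w_L\|^2_{\ell^2},\\
\av{Z_L\xi_\alpha(x)}_0&=\sigma_X\zeta_\alpha w_L(x)+\epsilon_\alpha(x),
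\end{align}
with $\|\epsilon_\alpha\|_{\ell^2}=o(\|w_L\|_{\ell^2})$.

Let $K_\alpha(x)=\erfc(|x|/\ell_\alpha)/|x|$ for $x\ne0$, and $K_\alpha(0)=0$. By Eq.~\eqref{eq:var}, the coefficient of $\xi_\alpha(x)$ in $\Omega_t/\|\Omega_t\|$ is $(\gamma_\alpha+o(1))K_\alpha(x)/\|K_\alpha\|_{\ell^2}$. Therefore
\begin{equation}
C_P(Z_L,\Omega_t)=\sum_\alpha\zeta_\alpha\gamma_\alpha\frac{\sum_xw_L(x)K_\alpha(x)}{\|w_L\|_{\ell^2}\|K_\alpha\|_{\ell^2}}+o(1).
\end{equation}
Regard the two normalised lattice kernels as step functions. Each approaches its continuum version in $L^2(\mathbb R^3)$ as its own length diverges. The ratio is thus $\kappa_w(L/\ell_\alpha)+o(1)$ at any relative rate, which proves Eq.~\eqref{eq:law}. Equation~\eqref{eq:ceiling} follows from the Cauchy-Schwarz inequality and $\sum_\alpha\gamma_\alpha^2=1$.

The central limit theorem for finitely dependent variables makes the standardised pair $(Z_L,\Omega_t)$ asymptotically Gaussian. For a Gaussian pair $C_R=(6/\pi)\arcsin(C_P/2)$, which gives the Spearman statement. A descriptor of fixed range is asymptotically independent of the standardised $\Omega_t$, so both its correlations tend to zero. This covers bounded $L$ for the truncated kernel. The numerical values are obtained next. $\square$

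\subsection*{S5. Evaluation of the ceilings}

For both exponential kernels, $u^2w(u)\erfc(su)$ is jointly log concave in $(\ln u,\ln s)$, because $\erfc$ is decreasing and log concave. Integration over $\ln u$ preserves log concavity \cite{Prekopa}. Hence $\ln\kappa_w$ is concave in $\ln s$. It is also analytic and tends to $-\infty$ at both ends, so it has exactly one maximum.

For the truncated kernel, $\int_0^1u^2e^{-2u}du=(1-5e^{-2})/4$, and the denominator of Eq.~\eqref{eq:kappa} is $0.16344$. Let $M_k=\int_0^1u^ke^{-u}du$, so that $M_0=1-e^{-1}$ and $M_k=kM_{k-1}-e^{-1}$. The integral in the numerator is the alternating series
\begin{align}
I(s)={}&M_1-\frac2{\sqrt\pi}\sum_{k\ge0}\frac{(-1)^kM_{2k+2}}{k!\,(2k+1)}s^{2k+1}\nonumber\\
={}&0.26424-0.18122s+0.03304s^3\nonumber\\
&-0.00676s^5+0.00122s^7-\cdots .
\end{align}
The condition $I+2sI'=0$ gives $s=0.5506$. There $I=0.16965$ and $\kappa_w=0.770$.

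For the full exponential kernel, with $\theta=1/(2s)$,
\begin{equation}
\kappa_w=2\sqrt{\frac s{c_0}}\Big[1-\frac{2\theta}{\sqrt\pi}+(2\theta^2-1)e^{\theta^2}\erfc\theta\Big].
\end{equation}
This equals $0.924$, $0.939$ and $0.934$ at $s=1/4$, $1/5$ and $1/6$. By concavity its maximum is $0.94$ to two digits.

\end{document}
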